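\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Every projective K3 surface is a weak Fano visitor}
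\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the derived category of every complex projective K3 surface $X$ embeds into that of a smooth weak Fano variety. Let $2g-2$ be the least positive square in $\Pic X$. If $g\not\equiv 3\bmod 4$, the host can be taken Fano, with the possible exception of finitely many Picard lattices with $g=2$. This extends a theorem of Aravena from Picard number 1 to all Picard numbers. For $g\geq4$ the host is a moduli space of Bridgeland stable complexes carrying a skew form, and it also hosts several Hilbert schemes of points of $X$. For $g=2$ we use non-symplectic involutions of Fourier--Mukai partners of $X$.
\end{abstract}

\section{Introduction}
We work over $\mathbb{C}$. A smooth projective variety $X$ is a \emph{Fano visitor} if there is a fully faithful functor $D^b(X)\hookrightarrow D^b(Y)$ for some smooth Fano variety $Y$, called a host. It is a \emph{weak Fano visitor} if the same holds for a smooth projective $Y$ with $-K_Y$ nef and big. Bondal asked whether all smooth projective varieties are Fano visitors. Aravena \cite{Ar} proved that a K3 surface of Picard number 1 and genus $g$ is a Fano visitor when $g\not\equiv3\bmod 4$, and a weak Fano visitor otherwise.

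For an arbitrary projective K3 surface $X$, define the \emph{minimal genus} $g(X)\geq2$ by
$$2g(X)-2=\min\{D^2: D\in\Pic X,\ D^2>0\}.$$
In Picard number 1 this is the usual genus. Our main result has no hypothesis on the Picard number.

\begin{thmx}\label{A}
Let $X$ be a projective K3 surface and let $g=g(X)$.
\begin{enumerate}[i)]
\item $X$ is a weak Fano visitor.
\item If $g=3$, or if $g\geq4$ and $g\not\equiv3\bmod4$, then $X$ is a Fano visitor.
\item If $g=2$, then $X$ is a Fano visitor provided that $|\disc\Pic X|$ exceeds an absolute constant. This leaves out only finitely many Picard lattices.
\end{enumerate}
\end{thmx}

Aravena's hosts are components of the fixed locus of the functor
$$\Psi(E)=R\mathcal{H}om(E,\Lambda^{-1}[1])$$
on moduli spaces of Bridgeland stable objects with Mukai vector $v=(0,\Lambda,1-g)$, where $\Lambda$ generates $\Pic X$. In higher Picard number these moduli spaces can be singular for every $\Psi$-invariant stability condition, since $v$ can be a sum of two $\Psi$-invariant classes. We observe that the relevant component sees few such decompositions. Its objects carry a \emph{skew} form, and a Pfaffian argument shows that the first Chern class of any such object is $0$ or $\Lambda$ modulo $2\Pic X$. It is therefore enough that $\Lambda$ be minimal in its class modulo 2, in the following sense:
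\begin{equation}\tag{$*$}\label{star}
\text{there is no } D\in\Lambda+2\Pic X \text{ with } D^2\geq-4 \text{ and } 0\leq D\cdot\Lambda<\Lambda^2.
\end{equation}

\begin{thmx}\label{B}
Let $X$ be a K3 surface and let $\Lambda$ be an ample class satisfying \eqref{star}, with $\Lambda^2=2g-2\geq6$. For $1\leq n<\frac{g+1}{4}$, the Hilbert scheme $\Hilb^nX$ is a weak Fano visitor, and it is a Fano visitor if $g\not\equiv3\bmod4$. In particular this holds for $X=\Hilb^1X$.
\end{thmx}

When $g(X)\geq4$, a nef class of least positive square satisfies \eqref{star}. Other choices of $\Lambda$ give Fano hosts for some surfaces not covered by Theorem \ref{A}.

\begin{corollary}\label{cor}
A projective K3 surface with no $(-2)$-curves is a Fano visitor if its Picard lattice contains a class of square $2$ modulo $4$.
\end{corollary}

The case $g(X)=2$, which includes all elliptic K3 surfaces with a section, needs a different argument. Here $X$ has a non-symplectic involution. We show that some Fourier--Mukai partner of $X$ has an involution whose fixed curve is positive enough to realize the partner as an anticanonical divisor in a weak Fano threefold.

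We do not prove that every K3 surface is a Fano visitor. For $g(X)\geq7$ congruent to $3$ modulo $4$, and for the finitely many lattices left out in part iii), Theorem \ref{A} gives only a weak Fano host.

\subsection{Relation to previous work}
The strategy of Theorem \ref{B}, to follow standard flips until the anticanonical chamber is reached, is that of \cite{Ar}. It builds on the study of $\Psi$ by Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS1,FMOS2}, and has precursors in \cite{AB,Ma}. In Picard number 1, the ranks \eqref{kpm} and the shape of the flips are due to Aravena. We prove them again on the stack of skew complexes, because the ambient hyperk\"ahler variety is no longer available. Stacks of self-dual complexes and their proper moduli spaces were studied by Bu \cite{Bu}. Complete intersections are Fano visitors by \cite{KKLL}, and Lemmas \ref{host} and \ref{low} are instances of the Cayley trick used there and in \cite{KL}. The lattice theory in Section \ref{inv} rests on Nikulin's work \cite{Ni1,Ni2}.

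\subsection{Organization}
Section \ref{stab} fixes the stability conditions, and Section \ref{skew} classifies polystable skew complexes. In Section \ref{flips} we construct the flips, and in Section \ref{can} we compute the anticanonical class. Sections \ref{lowsec} and \ref{inv} treat minimal genus 2 and 3. The theorems are proved in Section \ref{proofs}.

\section{Stability conditions and duality}\label{stab}
In Sections \ref{stab}--\ref{can} we fix $(X,\Lambda)$ as in Theorem \ref{B} and put $d=\Lambda^2$. Condition \eqref{star} implies that $\Lambda$ is primitive: if $\Lambda$ is divisible by $m>1$, take $D=0$ for $m$ even and $D=\Lambda/m$ for $m$ odd.

For $F\in D^b(X)$ we write $v(F)e^{\Lambda/2}=(r,c,s)$ and call this the \emph{twisted vector} of $F$. Thus
$$r=\rk F,\qquad 2c=2c_1(F)+r\Lambda\in\Pic X,\qquad v(F)^2=c^2-2rs.$$
The functor $\Psi$ acts by $(r,c,s)\mapsto(-r,c,-s)$, and $v$ has twisted vector $(0,\Lambda,0)$. For rational $t\geq1$ put $\omega=\sqrt{t/d}\,\Lambda$ and
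$$Z_t(F)=\langle e^{-\Lambda/2+i\omega},v(F)\rangle=\frac{rt}{2}-s+i\,\omega\cdot c.$$

\begin{lemma}
For $t\geq1$, $Z_t$ is the central charge of a stability condition $\sigma_t$ for which skyscraper sheaves are stable of phase $1$. The functor $\Psi$ sends $\sigma_t$-semistable objects of phase $\phi$ to semistable objects of phase $1-\phi$.
\end{lemma}
\begin{proof}
By \cite[Lemma 6.2 and Section 11]{Br}, we must check that no class of square $-2$ and positive rank has $Z_t\in\mathbb{R}_{\leq0}$. Such a class would satisfy $c\cdot\Lambda=0$ and $-2=c^2-2rs\leq c^2-r^2t$. Since $c^2\leq0$, this forces $r=1$ and $c^2\geq-1$. Then $D=2c$ contradicts \eqref{star}.

The slicing $\phi\mapsto\Psi(\mathcal{P}(1-\phi))$ defines a stability condition with central charge $-\overline{Z_t\circ\Psi}=Z_t$. Skyscraper sheaves are stable of phase 1 for it, because $\OO_x=\Psi(\OO_x[-1])$. Hence it equals $\sigma_t$ by \cite[Section 10]{Br}.
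\end{proof}

We use the following results of Bayer and Macr\`i \cite{BM1,BM2}. Let $u$ be primitive with $u^2\geq-2$, and let $\sigma$ be generic for $u$ in the distinguished component of the space of stability conditions.
\begin{enumerate}[(a)]
\item The moduli space $\mathcal{M}_\sigma(u)$ is a nonempty irreducible smooth projective variety of dimension $u^2+2$. If $u^2>0$ it is hyperk\"ahler, and its birational class does not depend on $\sigma$. If $u^2=0$ and it is a fine moduli space, it is a K3 surface derived equivalent to $X$.
\item Let $u^2>0$ and let $\sigma_0=(Z,\mathcal{P})$ lie in the closure of the chamber of $\sigma$. There is a nef and big class $\ell$ on $\mathcal{M}_\sigma(u)$ whose degree on a family $\cE$ over a curve $C$ is $\operatorname{Im}(-Z(\Phi_\cE\OO_C)/Z(u))$. This degree is zero if and only if general members of the family are S-equivalent for $\sigma_0$.
\end{enumerate}

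\section{Skew complexes}\label{skew}
We write $S^2E$ and $\wedge^2E$ for the two summands of the derived tensor product $E\otimes E$, with the Koszul sign rule. A \emph{skew form} on $E$ is a morphism $b:\wedge^2E\to\Lambda^{-1}[1]$ whose adjoint $E\to\Psi E$ is an isomorphism. A \emph{skew complex} is a pair $(E,b)$. For every $T$, the object $T\oplus\Psi T$ has a hyperbolic skew form.

\begin{lemma}\label{parity}
If $E$ has a skew form, then $c_1(E)\in2\Pic X+\Z\Lambda$.
\end{lemma}
\begin{proof}
Remove finitely many points of $X$, so that each $\mathcal{H}^i(E)$ is an extension of a vector bundle $F^i$ by a sheaf $Q^i$ of pure dimension 1. The isomorphism $E\simeq\Psi E$ gives
$$F^i\simeq(F^{-1-i})^\vee\otimes\Lambda^{-1},\qquad Q^i\simeq\mathcal{E}xt^1(Q^{-i},\Lambda^{-1}).$$
Hence $c_1(E)\equiv c_1(Q^0)$ modulo $2\Pic X+\Z\Lambda$. It remains to see that $Q^0$ has even length at each point of codimension one.

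Over the discrete valuation ring at such a point, represent $E$ by a minimal complex of free modules, with differential $\partial$. Represent $b$ by a chain map, which we may take skew by averaging. A homotopy equivalence of minimal complexes is an isomorphism, so $b$ pairs $E^0$ and $E^{-1}$ perfectly. For $x,y\in E^{-1}$ we have
$$0=b(\partial(x\otimes y))=b(\partial x,y)+b(\partial y,x).$$
Thus $\partial:E^{-1}\to E^0$ is given by an alternating matrix, whose nonzero elementary divisors occur in pairs. The torsion of its cokernel is the stalk of $Q^0$, which therefore has even length.
\end{proof}

\begin{proposition}\label{poly}
Let $t\geq1$ and let $E$ be $\sigma_t$-polystable of class $v$ and phase $1/2$. Suppose that $E$ has a skew form. Then either $E$ is stable, or $E\simeq T\oplus\Psi T$ with $T$ stable. In the second case we may take $T$ with twisted vector $(r,\Lambda/2,rt/2)$, where $r>0$ is odd, and then
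\begin{equation}\label{wall}
v(T)^2=d/4-r^2t.
\end{equation}
\end{proposition}
\begin{proof}
A stable summand $T$ of $E$ has the same multiplicity as $\Psi T$. If $T\simeq\Psi T$, the form on $T$ is unique up to a scalar, so it is skew or symmetric. If it is symmetric, the multiplicity space carries a symplectic form and has even dimension. Hence $E$ is a direct sum of pieces $P$ of two kinds: stable objects with a skew form, and objects $T\oplus\Psi T$ with $T$ stable.

Each piece has rank $0$ and $c_1(P)\cdot\Lambda>0$, and Lemma \ref{parity} applies to it. The classes $c_1(P)$ add up to $\Lambda\notin2\Pic X$, so one piece has $D=c_1(P)\in\Lambda+2\Pic X$. If $P$ is stable, then $D^2=v(P)^2\geq-2$. Otherwise let $(r,c,s)$ be the twisted vector of $T$. Then $D=2c$, so $r$ is odd, and $s=rt/2$ because $T$ has phase $1/2$. Therefore
$$D^2=4\bigl(v(T)^2+r^2t\bigr)\geq-4.$$
In both cases \eqref{star} gives $D\cdot\Lambda\geq d$, so $P$ is the only piece.
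\end{proof}

\section{Construction of the sequence of flips}\label{flips}
The stack of $\sigma_t$-semistable objects of class $v$ and phase $1/2$ is of finite type, has affine diagonal, and has a proper good moduli space \cite[Section 7]{AHLH}. The functor $\Psi$, with the appropriate sign in the biduality isomorphism, defines an action of $\Z/2$ on it. The fixed stack $\fS_t$ parametrizes semistable skew complexes of class $v$.

By \cite[Section 2 and Theorem 3.1]{Bu}, if a finite group acts on such a stack, then the fixed stack is affine over it and has a good moduli space which is finite over the original one. So $\fS_t$ has a proper good moduli space $M_t$.

\begin{lemma}\label{smooth}
The closed points of $\fS_t$ are the objects of Proposition \ref{poly}, each with a unique skew form up to isomorphism. The stack $\fS_t$ is smooth. At a closed point its tangent space is $H^0(X,\wedge^2E\otimes\Lambda)$, and the trace identifies $H^1(X,\wedge^2E\otimes\Lambda)$ with $H^2(X,\OO_X)$.
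\end{lemma}
\begin{proof}
Let $(E,b)$ be a semistable skew complex which is not polystable. Choose a stable subobject $T\subset E$ of the same phase which is not a direct summand. The induced map $T\to\Psi T$ is not an isomorphism, so it is zero. The Rees construction for the filtration $T\subset T^\perp\subset E$ degenerates $(E,b)$ to the orthogonal sum of $T\oplus\Psi T$ and $T^\perp/T$. By induction on the length, every point of $\fS_t$ specializes to a polystable one.

For $E$ as in Proposition \ref{poly}, the self-adjoint endomorphisms are the scalars. Indeed, in the second case $T\not\simeq\Psi T$, and taking adjoints exchanges the two projectors. So $b$ is unique up to a scalar, hence up to isomorphism. This proves the first assertion.

In characteristic zero, the deformation theory of a fixed stack is the invariant part of the ambient one. So deformations of $(E,b)$ are governed by the anti-self-adjoint summand of $\RHom(E,E)$. The form $b$ identifies the anti-self-adjoint and self-adjoint summands of $E^\vee\otimes E$ with
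$$S^2(E^\vee)\otimes\Lambda^{-1}[1]\simeq\wedge^2E\otimes\Lambda[-1]\qquad\text{and}\qquad\wedge^2(E^\vee)\otimes\Lambda^{-1}[1]$$
respectively, and the trace pairing makes these dual to each other. Thus the tangent space is $H^0(\wedge^2E\otimes\Lambda)$. The obstruction space $H^1(\wedge^2E\otimes\Lambda)\subset\Ext^2(E,E)$ is Serre dual to the space of self-adjoint endomorphisms. At a closed point the latter is spanned by the identity, so the trace maps the obstruction space isomorphically onto $H^2(\OO_X)$.

The trace of an obstruction class is the obstruction to deforming $\det E$ \cite{HT}, and this vanishes because the Picard scheme of $X$ is smooth. So $\fS_t$ is smooth at its closed points, and hence everywhere.
\end{proof}

Call $t$ a \emph{wall} if $\fS_t$ contains a strictly semistable object. By \eqref{wall} there are finitely many walls $t\geq1$. Local finiteness of walls in the space of stability conditions \cite[Section 9]{Br} shows that, for $t'$ near $t$, objects of class $v$ satisfy
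$$\sigma_t\text{-stable}\ \Longrightarrow\ \sigma_{t'}\text{-stable},\qquad \sigma_{t'}\text{-semistable}\ \Longrightarrow\ \sigma_t\text{-semistable}.$$
So $\fS_t$ is constant between consecutive walls.

If $t$ is not a wall, $\fS_t$ is a $\mu_2$-gerbe over $M_t$, which is therefore smooth. For a generic stability condition $\sigma$ near $\sigma_t$ we get an injective, hence finite, morphism $M_t\to\mathcal{M}_\sigma(v)$. Thus $M_t$ is a smooth projective variety, possibly disconnected.

Now let $w$ be a Mukai vector with $w^2\geq-2$ whose twisted vector is $(r,\Lambda/2,rt/2)$, with $r>0$ odd and $t\geq1$. If $T$ is $\sigma_t$-semistable of class $w$, then Proposition \ref{poly}, applied to $\operatorname{gr}T\oplus\Psi(\operatorname{gr}T)$, shows that $T$ is stable. So the moduli space $\mathcal{M}(w)$ of these objects equals $\mathcal{M}_\sigma(w)$ for generic $\sigma$ near $\sigma_t$. It is nonempty, smooth and projective, and $t$ is a wall. Put
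$$k^-=\chi(\wedge^2T\otimes\Lambda),\qquad k^+=\chi(S^2T\otimes\Lambda).$$
Write $\ch'=\ch(T)e^{\Lambda/2}=(r,\Lambda/2,rt/2-r)$, and let $\psi^2$ be the Adams operation, which multiplies $\ch'_j$ by $2^j$. Riemann--Roch gives
\begin{equation}\label{kpm}
k^++k^-=\int(\ch')^2\operatorname{td}_X=r^2t+\frac d4,\qquad k^+-k^-=\int\psi^2(\ch')\operatorname{td}_X=2r(t-1).
\end{equation}
In particular $k^-=r(r-2)t/2+d/8+r$. Hence
\begin{equation}\label{ineq}
1\leq k^-\leq k^+\ \text{ for }1\leq t\leq d/4,\qquad\text{and } k^-<k^+ \text{ if moreover } t>1.
\end{equation}

\begin{proposition}\label{flip}
Let $t\in[1,d/4]$ be a wall and let $\varepsilon>0$ be small. The strictly polystable locus of $M_t$ is a disjoint union of the varieties $\mathcal{M}(w)$ above, and the morphisms
$$M_{t+\varepsilon}\longrightarrow M_t\longleftarrow M_{t-\varepsilon}$$
are isomorphisms away from it. \'Etale locally along $\mathcal{M}(w)$ they form the product of a smooth variety with the standard flip from $\OO_{\PP^{k^--1}}(-1)^{\oplus k^+}$ to $\OO_{\PP^{k^+-1}}(-1)^{\oplus k^-}$. For $t=1$ we assert this only for $M_{1+\varepsilon}\to M_1$.
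\end{proposition}
\begin{proof}
The stabilizer of $E=T\oplus\Psi T$ in $\fS_t$ is $\mathbb{G}_m$, acting with weights $1$ and $-1$ on the two summands. We have
$$\wedge^2E\otimes\Lambda\simeq(T\otimes T^\vee)[1]\ \oplus\ \wedge^2T\otimes\Lambda\ \oplus\ S^2T^\vee\otimes\Lambda^{-1}[2].$$
So the tangent space is $N=N_0\oplus N^-\oplus N^+$, with weights $0,2,-2$, where
$$N_0=\Ext^1(T,T),\qquad N^-\subset\Ext^1(\Psi T,T),\qquad N^+\subset\Ext^1(T,\Psi T).$$
The objects $T$ and $\Psi T$ are non-isomorphic and stable of the same phase, so all other Ext groups between them vanish. Hence $\dim N^\pm=k^\pm$, using Serre duality for $N^+$.

By Lemma \ref{smooth} and the slice theorem \cite[Theorems 1.2 and 4.12]{AHR}, the stacks $\fS_t$ and $[N/\mathbb{G}_m]$ become isomorphic over a common \'etale neighbourhood in their good moduli spaces. Consider a point $(z,x,y)\in N_0\oplus N^-\oplus N^+$.
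\begin{itemize}
\item If $x=y=0$, the object is split. This locus is identified with $\mathcal{M}(w)$.
\item If $x\neq0$ and $y\neq0$, the orbit is closed with finite stabilizer, so the object is $\sigma_t$-stable.
\item If exactly one of $x,y$ is nonzero, the object is a non-split extension of its two stable factors. The factor of positive rank is the subobject when $x\neq0$, and the quotient when $y\neq0$.
\end{itemize}
A non-split extension of this kind is stable for a nearby stability condition exactly when the subobject has the smaller phase \cite[Lemma 9.3]{BM2}. Since $\operatorname{Re}Z_{t'}(T)=r(t'-t)/2$, we find that $\fS_{t+\varepsilon}$ is the locus $x\neq0$ and $\fS_{t-\varepsilon}$ is the locus $y\neq0$. Their good moduli spaces are the two sides of the stated flip.
\end{proof}

\begin{corollary}\label{embed}
Let $t\in(1,d/4]$ be a wall. There are fully faithful functors
$$D^b(M_{t+\varepsilon})\hookrightarrow D^b(M_{t-\varepsilon}),\qquad D^b(\mathcal{M}(w))\hookrightarrow D^b(M_{t-\varepsilon}).$$
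The first sends the derived category of each connected component into that of its proper transform.
\end{corollary}
\begin{proof}
The two varieties have a common blow-up. For a standard flip with $k^-\leq k^+$, pulling back to the common blow-up and pushing forward is fully faithful \cite[Theorem 3.6]{BO}; when $k^-=1$ it is just pullback along a blow-up. By the criterion \cite[Theorem 1.1]{BO}, full faithfulness is a condition on the Ext groups between the images of skyscraper sheaves. These images are supported on fibres over $M_t$, so the condition can be checked \'etale locally on $M_t$. The first embedding now follows from Proposition \ref{flip} and \eqref{ineq}. (Compare \cite[Section 5]{Ar}.)

For the second, let $i:P\hookrightarrow M_{t-\varepsilon}$ be the preimage of $\mathcal{M}(w)$, and $p:P\to\mathcal{M}(w)$ the smooth projection. By \cite[Proposition 3]{BFR}, the functor $i_*p^*$ is fully faithful if $H^a(F,\wedge^jN_P|_F)=0$ for $a+j>0$ and all fibres $F$ of $p$. Here $F=\PP^{k^+-1}$ and $N_P|_F=\OO(-1)^{\oplus k^-}$, so the vanishing follows from $k^-<k^+$.
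\end{proof}

\section{The anticanonical class}\label{can}
\begin{proposition}\label{fano}
For small $\varepsilon>0$, every component of $M=M_{1+\varepsilon}$ is weak Fano. If $g\not\equiv3\bmod4$, every component is Fano.
\end{proposition}
\begin{proof}
Let $C\to M$ be a morphism from a smooth projective curve. After a finite cover it lifts to a family $\cE$ of skew complexes on $X\times C$. Put $\ch'=\ch(\cE)e^{\Lambda/2}$. The isomorphism $\cE\simeq\cE^\vee\otimes\Lambda^{-1}[1]$ shows that $\ch'_j=0$ for even $j$. Set
$$\alpha=\int_{X\times C}\ch'_3,\qquad\beta=\int_{\{x\}\times C}\ch'_1.$$

By Lemma \ref{smooth}, the direct image of $\wedge^2\cE\otimes\Lambda$ on $C$ has two cohomology sheaves: the pullback of the tangent bundle of $M$ in degree 0, and $\OO_C$ in degree 1. We have
$$\ch(\wedge^2\cE\otimes\Lambda)=\tfrac12\bigl((\ch')^2-\psi^2\ch'\bigr),$$
and $(\ch')^2$ has no odd part. Grothendieck--Riemann--Roch therefore gives $-K_M\cdot C=-4\alpha-2\beta$. On the other hand, the twisted vector of $\Phi_\cE\OO_C$ has $r=\beta$ and $s=\alpha+\beta$. Hence
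$$-K_M\cdot C=4\operatorname{Re}Z_1(\Phi_\cE\OO_C).$$

Choose a chamber for $v$ whose closure contains $\sigma_t$ for $1\leq t\leq1+\varepsilon$, and let $\sigma$ lie in it. Since $Z_1(v)\in i\mathbb{R}_{>0}$, the formula says that $-K_M$ is numerically a positive multiple of the pullback, under the finite map $M\to\mathcal{M}_\sigma(v)$, of the class $\ell$ attached to $\sigma_1$ in (b). A positive multiple of $\ell$ is a nef and big line bundle on a variety with trivial canonical class, so it is semiample. The associated morphism contracts no curve of $M$ passing through a $\sigma_1$-stable object.

By Proposition \ref{flip}, the $\sigma_1$-stable objects are dense in $M$. So $-K_M$ is nef and big on each component, and it is ample if $t=1$ is not a wall. If $t=1$ is a wall, then \eqref{wall} gives $d=4r^2+4w^2$ with $r$ odd and $w^2$ even. Thus $d\equiv4\bmod8$, that is, $g\equiv3\bmod4$.
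\end{proof}

\section{Hosts in low genus}\label{lowsec}
The notation of the preceding sections is no longer in force. We write $T_X$ for the transcendental lattice of $X$, and call a class of square $-2$ a root.

\begin{lemma}\label{host}
Let $Z$ be smooth and projective with $-K_Z=2H$, and let $X\subset Z$ be the transverse intersection of two members of $|H|$. If $H$ is ample (resp.\ nef and big), then $\Bl_XZ$ is a Fano (resp.\ weak Fano) host of $X$.
\end{lemma}
\begin{proof}
The blow-up is a divisor in $Z\times\PP^1$, and its anticanonical class is the restriction of $H\boxtimes\OO(1)$. Its derived category contains $D^b(X)$ by Orlov's blow-up formula.
\end{proof}

\begin{lemma}\label{low}
A K3 surface $X$ is a Fano visitor if it has an ample class of square $2$, or if $g(X)=3$.
\end{lemma}
\begin{proof}
If $g(X)=3$, take a nef class $\Lambda$ of square 4. It is ample, since a root $R$ orthogonal to $\Lambda$ would give $(\Lambda+R)^2=2$. In both cases the ample class is base point free by \cite{SD}. Indeed, otherwise it equals $mF+\Gamma$, with $F$ elliptic and $\Gamma$ a section. In degree 2 this class is not ample, and in degree 4 the lattice $\langle F,\Gamma\rangle$ represents $2$.

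So $X$ is a sextic in $\PP(1,1,1,3)$ or a complete intersection of degrees $(2,4)$ in $\PP(1,1,1,1,2)$, and it avoids the singular point. Add two variables of weight 1 and extend the equations generically. The resulting fourfold $Z$ is smooth along $X$, and smooth elsewhere by Bertini's theorem. Since $-K_Z=\OO(2)$, Lemma \ref{host} applies.
\end{proof}

We will use the following consequence of the surjectivity of the period map and of Orlov's theorem \cite{Or}.
\begin{enumerate}[(c)]
\item Any primitive embedding of $T_X$ into the K3 lattice is the embedding $T_{X'}\subset H^2(X',\Z)$ for a projective K3 surface $X'$ with $D^b(X')\simeq D^b(X)$.
\end{enumerate}

\begin{proposition}\label{mass}
Suppose that $\Pic X$ contains a class $h$ of square $2$ and that $|\disc\Pic X|$ is sufficiently large. Then $X$ is derived equivalent to a K3 surface with an ample class of square $2$.
\end{proposition}
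\begin{proof}
Let $K$ be the orthogonal complement of $h$ in $\Pic X$, of rank $n\leq19$, and put $\Delta=|\disc K|\geq|\disc\Pic X|/2$. It suffices to find a lattice $K'$ without roots in the genus of $K$. Indeed, $K'$ has the same discriminant form as $K$, so it can be glued to the complement of $K$ in $H^2(X,\Z)$. By (c) we obtain a partner $X'$ on which the complement of $h$ is $K'$. Then $h$ is ample after a change of sign and reflections in roots.

If $n\leq1$ and $\Delta>2$, take $K'=K$. Let $n\geq2$. By Siegel's formula \cite[Chapter 6]{Ki}, the weighted average of the number of roots over the genus of $K$ is
$$c_n\,\Delta^{-1/2}\prod_p\delta_p,\qquad\delta_p=\lim_{j\to\infty}p^j\operatorname{vol}\{x\in K\otimes\Z_p:-x^2/2\equiv1\bmod p^j\},$$
where $c_n$ depends only on $n$. Multiplying $x$ by units produces one set of the same volume for each square in $(\Z/p^j)^\times$, and these sets are disjoint. So $\delta_2\leq8$, and $\delta_p\leq3$ for odd $p$. Hence the primes dividing $2\Delta$ contribute $O(\Delta^\epsilon)$ for every $\epsilon>0$.

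At the other primes, $\delta_p=1-\chi(p)p^{-n/2}$ for $n$ even and $\delta_p=1+\chi(p)p^{-(n-1)/2}$ for $n$ odd. Here $\chi$ is a real character modulo $8\Delta$, which is odd when $n=2,3$. The product of these factors is bounded for $n\geq4$. For $n=3$ it is at most $L(1,\chi)=O(\log\Delta)$. For $n=2$ it is $L(1,\chi)^{-1}$, which is $O(\Delta^\epsilon)$ by Siegel's lower bound. So the average tends to $0$ as $\Delta\to\infty$, and the required $K'$ exists.
\end{proof}

\section{Non-symplectic involutions}\label{inv}
Let $\iota$ be a non-symplectic involution of $X$, and let $L\subset H^2(X,\Z)$ be its anti-invariant lattice. It has signature $(2,20-r)$ and discriminant group $A\simeq(\Z/2)^a$, with quadratic form $q:A\to\Q/2\Z$. Put $\delta=0$ if $q$ takes integer values, and $\delta=1$ otherwise. Set
$$\gamma=\frac{22-r-a}{2},\qquad k=\frac{r-a}{2}.$$
By \cite[Theorem 4.2.2]{Ni2}, the fixed locus is empty if $(r,a,\delta)=(10,10,0)$, and consists of two elliptic curves if $(r,a,\delta)=(10,8,0)$. Otherwise it is the disjoint union of a curve of genus $\gamma$ and $k$ rational curves.

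We call $\iota$ \emph{good} if $\gamma\geq2$, or if $\gamma=1$ and $k\geq1$. A good involution fixes either a curve of genus at least 2, or an elliptic curve together with at least one other curve.

\begin{proposition}\label{goodhost}
A K3 surface with a good involution is a weak Fano visitor.
\end{proposition}
\begin{proof}
\emph{Step 1.} We show that $X$ is the minimal resolution of a double cover of a smooth rational surface $S$ branched along $C+R\in|-2K_S|$. Here $C$ is smooth and irreducible with $C^2>0$, and $R$ is a smooth curve, possibly empty or disconnected, meeting $C$ transversely.

The quotient $S_0=X/\iota$ is smooth and rational, and the branch curve $B\in|-2K_{S_0}|$ is smooth. If $B$ has a component $C$ of genus at least 2, take $S=S_0$. Otherwise write $B=C+R$, with $C$ elliptic and $R\neq0$. The preimage of $C$ is a fibre of an elliptic fibration of $X$. The involution acts nontrivially on the base, because it acts by $-1$ on the normal bundle of this fibre. So $S_0$ has a genus one fibration in which $C$ is a fibre of multiplicity one and $R$ is vertical.

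On the relatively minimal model we have $-K\equiv C/m$ for some integer $m\geq1$. The image of $R$ is therefore numerically $(2/m-1)C$. This image is nonzero, for otherwise $R$ would be $-2$ times the relative canonical divisor, which is effective. Thus $m=1$, and any $(-1)$-curve of the minimal model is a section. Its proper transform $\Gamma\subset S_0$ satisfies $\Gamma^2\leq-1$ and $2(\Gamma^2+2)=\Gamma\cdot B\geq\Gamma\cdot C=1$. Hence $\Gamma^2=-1$ and $\Gamma\cdot R=1$. Contracting $\Gamma$ gives $S$, with $C^2=1$.

\emph{Step 2.} We show that $X$ is an anticanonical divisor in a smooth weak Fano threefold. Let $Q\to S$ be the $\PP^1$-bundle with disjoint sections $\Sigma_0,\Sigma_\infty$ such that $\Sigma_0\sim\Sigma_\infty+C$; we omit pullbacks from the notation. Since $\Sigma_0|_{\Sigma_0}=C$, the divisor $\Sigma_0$ is nef and big. The simple normal crossing divisor $\Sigma_0+\Sigma_\infty+R$ is linearly equivalent to $2(\Sigma_\infty-K_S)$, so it is the branch divisor of a double cover $V_0\to Q$. As $K_Q=K_S-\Sigma_0-\Sigma_\infty$, the class $-K_{V_0}$ is the pullback of $\Sigma_0$. The threefold $V_0$ has transverse $A_1$ singularities along disjoint smooth curves. Blowing them up gives a crepant resolution $V$, which is weak Fano.

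Let $\Sigma$ be a general member of the pencil spanned by $\Sigma_0$ and $\Sigma_\infty+C$. It is a section of $Q\to S$, disjoint from $\Sigma_\infty$, on which the branch divisor cuts out $C+R$. It meets the double curves of the branch divisor transversely. Its preimage in $V$ is therefore $X$, and $X\in|-K_V|$.

\emph{Step 3.} Let $\pi:Z\to V$ be the $\PP^1$-bundle with disjoint sections $D_0\sim D_\infty-K_V$ and $D_\infty$. Then $D_0$ is nef and big, and $-K_Z=2D_0$. The divisors $D_0$ and $D_\infty+\pi^{-1}(X)$ meet transversely along a copy of $X$. Now apply Lemma \ref{host}.
\end{proof}

\begin{proposition}\label{partner}
If $\Pic X$ contains a class of square $2$, then $X$ is derived equivalent to a K3 surface with a good involution.
\end{proposition}
\begin{proof}
By \cite{SD}, $X$ has an elliptic fibration with a section or a generically finite morphism of degree 2 to $\PP^2$. Let $\iota$ be the fibrewise inversion if such a fibration exists, and the covering involution otherwise. It is non-symplectic with nonempty fixed locus. Assume that it is not good. By the classification \cite[Theorem 3.6.2]{Ni1}, one of the following holds.
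\begin{enumerate}[(I)]
\item $\gamma=0$ and $L=N(2)$, with $N$ unimodular of signature $(2,n)$. Here $k=9-n$ and $0\leq n\leq9$. The lattice $N$ is the odd lattice $I_{2,n}$, except that it may be $U^{\oplus2}$ when $n=2$.
\item $(r,a,\delta)=(10,10,1)$, so $\gamma=1$, $k=0$ and $L=U\oplus N(2)$ with $N=I_{1,9}$.
\end{enumerate}
In case (II), $\iota$ fixes no rational curve, so $X$ has no elliptic fibration with a section. Then $\rk\Pic X\leq12$ by \cite[Corollary 1.13.5]{Ni1}, and $\rk T_X\geq10$. In both cases $A=N/2N$ and $q(x)=x^2/2$.

Let $K$ be the complement of $T_X$ in $L$. It has no roots, because it is orthogonal to an invariant ample class. We will embed $T_X$ primitively in another even 2-elementary lattice $L'$ of signature $(2,20-r')$, again with a complement without roots. Its invariants will be good, and will satisfy either $k'\geq1$, or $k'=0$ and $\delta'=1$.

This suffices. If $k'\geq1$, then $L'$ embeds primitively in the K3 lattice by \cite[Corollary 1.12.3]{Ni1}. If $k'=0$ and $\delta'=1$, it can be glued to $I_{1,r'-1}(2)$, since a 2-elementary discriminant form is determined by $a$, $\delta$ and the signature modulo 8. Let $X'$ be the partner given by (c). No root of $\Pic X'$ lies in $L'$, so $(L')^\perp$ contains a class of positive square orthogonal to no root. By the Torelli theorem, after conjugation by the Weyl group, the isometry acting as $-1$ on $L'$ and as $1$ on $(L')^\perp$ is induced by an involution of $X'$.

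Let $A_T$ and $A_K$ be the images in $A$ of $L^*\cap(T_X\otimes\Q)$ and $L^*\cap(K\otimes\Q)$. They are orthogonal to each other. The bilinear form on $L/2L$ has rank $2\gamma$, so
\begin{equation}\label{AT}
\dim A_T\geq\rk T_X-2\gamma\geq2.
\end{equation}
Let $W\subset A$ be the subspace on which $q$ is integral, regarded as a quadratic space over $\mathbb{F}_2$. We have two ways to produce $L'$.

\emph{First construction.} Suppose that $x\in W\setminus(A_T\cup A_K)$ has $q(x)=0$. Let $L'$ be the even overlattice of $L$ defined by $x$. Both $T_X$ and $K$ remain primitive in $L'$, and $(\gamma',k')=(\gamma+1,k+1)$. So $L'$ has the required properties.

\emph{Second construction.} The discriminant form of $E_8(-2)$ is the split quadratic space of dimension 8 over $\mathbb{F}_2$. Let $H\subset W$ be a subspace of dimension $h$ which embeds isometrically in this space, and assume that $q$ vanishes on $H\cap A_K$. Let $L'$ be the overlattice of $L\oplus E_8(-2)$ defined by the graph of the embedding. It is even and 2-elementary, it contains $T_X$ primitively, and
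$$(\gamma',k')=(\gamma+h,\ k+h-8).$$
Also $\delta'=1$ if $\delta=1$, since every element of $A$ can be completed to an element orthogonal to the graph.

A vector of $L'$ orthogonal to $T_X$ has the form $y+z$, with $z\in E_8(-2)^*$ and with $y\in L^*\cap(K\otimes\Q)$ of class $x\in H\cap A_K$. If $x=0$, it lies in $K\oplus E_8(-2)$, which has no roots. If $x\neq0$, then $y^2<0$, and $z^2\leq-2$ because $z\neq0$ and $q(x)=0$. So the complement of $T_X$ in $L'$ has no roots.

It remains to check that one of the two constructions always applies. In case (I) with $n=0$ we have $K=0$, and we take $H=W$. This gives $(\gamma',k')=(1,2)$. In case (I) with $n=1,2$, we take for $H$ a subspace of dimension $n$ on which $q$ vanishes. This gives $(\gamma',k')=(n,1)$.

In the remaining cases $N$ is odd, of rank at least 5. Let $\kappa\in A$ be the characteristic vector, so that $W=\kappa^\perp$ and $W^\perp=\{0,\kappa\}$. If $\rk N$ is odd, then $W$ is nondegenerate and $\kappa\notin W$. If $\rk N$ is even, then $W=\langle\kappa\rangle\oplus W'$ with $W'$ nondegenerate. Assume that the first construction does not apply.

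\underline{Claim}: $W\subset A_T$ or $W\subset A_K$.

Otherwise the zeros of $q$ in $W$ lie in the union of two distinct hyperplanes. Then $q\equiv1$ on a coset $u+W_0$, where $W_0\subset W$ has codimension 2. This means that $q(z)=u\cdot z$ for all $z\in W_0$, so the polar form vanishes on $W_0$. The polar form of $W$ therefore has rank at most 4, which leaves case (I) with $n=3$ or $4$. If $n=4$, then $W_0$ contains $\kappa$, and $q(\kappa)=1\neq u\cdot\kappa$, a contradiction. If $n=3$, then $W$ is split of dimension 4. Its six vectors with $q=1$ are the nonzero vectors of two complementary planes, and no four of them add up to zero. So they cannot contain the affine plane $u+W_0$. This proves the claim.

If $W\subset A_K$, then $A_T\subset\{0,\kappa\}$, contradicting \eqref{AT}. So $W\subset A_T$ and $A_K\subset\{0,\kappa\}$. We apply the second construction with a subspace $H$ that does not contain $\kappa$.
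\begin{itemize}
\item In case (I) with $n$ odd, take a split subspace of dimension $n-1\leq8$ in $W$.
\item In case (I) with $n$ even, take the orthogonal complement in $W'$ of a vector with $q=1$. It is the orthogonal sum of a split space of dimension $n-2\leq6$ and a line with $q=1$.
\item In case (II), write $N=I_{1,1}\oplus E_8(-1)$ and take $H=E_8/2E_8$.
\end{itemize}
Each of these embeds in the split space of dimension 8. We obtain $(\gamma',k')=(n-1,0)$ with $n\geq3$ in case (I), and $(\gamma',k')=(9,0)$ in case (II), always with $\delta'=1$.
\end{proof}

\section{Proof of Theorems \ref{A} and \ref{B}}\label{proofs}
\begin{proof}[Proof of Theorem \ref{B}]
We return to the notation of Sections \ref{stab}--\ref{can}. The Mukai vector $w=(1,0,1-n)$ has twisted vector $(1,\Lambda/2,t/2)$, with $t=d/4+2-2n$. The inequalities $1\leq n<\frac{g+1}{4}$ say that $1<t\leq d/4$.

If $n=1$, then $\mathcal{M}(w)$ is a fine moduli space of dimension 2, so it is derived equivalent to $X$ by (a). If $n\geq2$, it is birational to $\Hilb^nX$ by (a). It is then derived equivalent to $\Hilb^nX$, because birational projective hyperk\"ahler varieties of $K3^{[n]}$-type are derived equivalent \cite{MSYZ}. Applying Corollary \ref{embed} at $t$ and then at each wall between $t$ and $1$, we obtain
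$$D^b(\Hilb^nX)\simeq D^b(\mathcal{M}(w))\hookrightarrow D^b(M_{t-\varepsilon})\hookrightarrow\dots\hookrightarrow D^b(M_{1+\varepsilon}).$$
The image lies in the derived category of a single connected component. Proposition \ref{fano} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $g\geq4$, and put $d=2g-2$. After a change of sign and reflections in roots, we may choose a nef class $\Lambda$ with $\Lambda^2=d$. A root $R$ orthogonal to $\Lambda$ would give $0<(\Lambda+R)^2=d-2$, so $\Lambda$ is ample.

Suppose that $D$ violates \eqref{star}. Then $G=(\Lambda+D)/2$ lies in $\Pic X$ and satisfies $d/2\leq G\cdot\Lambda<d$. By the Hodge index theorem,
$$0<\frac{d-4}{4}\leq\frac{d+2D\cdot\Lambda+D^2}{4}=G^2\leq\frac{(G\cdot\Lambda)^2}{d}<d,$$
which contradicts the minimality of $d$. So Theorem \ref{B} applies with $n=1$, and gives i) and ii) for $g\geq4$.

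The case $g=3$ is Lemma \ref{low}. For $g=2$, part i) follows from Propositions \ref{partner} and \ref{goodhost}, and part iii) from Proposition \ref{mass} and Lemma \ref{low}. Finally, there are only finitely many lattices of rank at most 20 and bounded discriminant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The square of a class modulo 4 depends only on the class modulo $2\Pic X$. So some class has positive square congruent to $2$ modulo $4$. Choose $\Lambda$ with the least such square. There are no roots, so we may assume that $\Lambda$ is ample. If $\Lambda^2=2$, apply Lemma \ref{low}.

Otherwise let $D\in\Lambda+2\Pic X$ satisfy $0\leq D\cdot\Lambda<\Lambda^2$. Then $D^2\equiv2\bmod4$, and $D^2<\Lambda^2$ by the Hodge index theorem. Minimality and the absence of roots give $D^2\leq-6$. So \eqref{star} holds, and Theorem \ref{B} applies with $g$ even.
\end{proof}

\end{document}
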